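\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\fr}[1]{\left|\langle #1\rangle\right|}
\newcommand{\cfg}{c_{\bff,\bg}}
\newcommand{\tcfg}{\tilde c_{\bff,\bg}}
\newcommand{\eps}{\varepsilon}

\title{Solution of Cassels' Problem over All Global Function Fields}
\author{Claude}
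\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine Cassels' inhomogeneous approximation constant over every global function field, at every place, for all systems of linear forms and all generalized weights. For one form at a rational place in genus $\gen$, the asymptotic constant is $q^{2\gen-2}$, while the constant itself is given by a formula in the Weierstrass gaps. We also prove that the badly approximable targets have full Hausdorff dimension with no restriction on the weights. Finally, we give a lower bound for the dimension of the set of targets with a given constant, which is best possible over $\Fq[t]$. This improves both main theorems of Bank, Nesharim and Pedersen, and corrects their value of the constant in dimension at least two.
\end{abstract}

\section{Introduction}
Write $\fr{x}$ for the distance from a real number $x$ to the nearest integer. The quality with which the multiples of $\theta$ approach a target $\gamma$ is measured by
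\[
c(\theta,\gamma)=\inf_{N\neq0}|N|\cdot\fr{N\theta-\gamma}.
\]
This gives rise to a set and a constant,
\[
BA_\theta=\{\gamma:c(\theta,\gamma)>0\},\qquad c=\inf_\theta\sup_\gamma c(\theta,\gamma).
\]
Replacing the infimum over $N$ by a lower limit gives the asymptotic constant $\tilde c\geq c$. Khintchine \cite{Kh} showed that $c$ is positive, and Cassels \cite[p.~86]{C} asked for its value. Tseng \cite{T} showed that $BA_\theta$ always has Hausdorff dimension $1$. Our subject is the counterpart of these questions in positive characteristic.

\subsection{Higher Dimensions}
Vectors are written in bold and their coordinates carry superscripts. For a real $d\times n$ matrix $\Theta$ one considers $|\bN|^n\fr{\Theta\bN-\bgamma}^d$, with maximum norms. The corresponding constant is again positive \cite[Chapter V, Theorem X]{C}, and the badly approximable targets have dimension $d$ \cite{BHKV}. For weighted approximation see \cite{BM}.

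\subsection{The Function Fields Analogue}
Let $K$ be a global function field of genus $\gen$ with full constant field $\Fq$. Fix a place $\infty$ of degree $\delta$, with valuation $v_\infty$ and completion $K_\infty$. Put $Q=q^\delta$, $\deg x=-v_\infty(x)$ and $|x|=Q^{\deg x}$. The role of $\ZZ$ is played by the ring $R$ of functions that are regular away from $\infty$, and we write $\fr{x}=\operatorname{dist}(x,R)$. The basic example is $R=\Fq[t]$, where $\gen=0$ and $\delta=1$. For $a,b\in\ZZ$ put
\[
B(b)=\{x\in K_\infty:\deg x\leq b\},\qquad L(a)=R\cap B(a),
\]
\[
\nu(a)=\dim_{\Fq}L(a),\qquad \iota(b)=\dim_{\Fq}K_\infty/(R+B(b)).
\]
Thus $\iota(b)$ is the index of speciality of the divisor $b\infty$.

Let $\NN=\{0,1,\dots\}$. As in \cite{BNP}, a \emph{generalized weight} is a map $\bg:\NN\to\NN^d$ with nondecreasing coordinates and $\sum_sg^s(h)=h$. We take a second generalized weight $\bff:\NN\to\NN^n$ for the variables. For $\bN\in R^n$, let $\deg_\bff\bN$ be the least $h$ such that $\deg N^j\leq f^j(h)$ for all $j$. Vectors with no such $h$ are disregarded. For a $d\times n$ matrix $\Theta$ over $K_\infty$ and $\bgamma\in K_\infty^d$, define
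\[
\cfg(\Theta,\bgamma)=\inf_{\bN\neq0}\ \max_{1\leq s\leq d}Q^{g^s(\deg_\bff\bN)}\fr{(\Theta\bN-\bgamma)^s},
\]
\[
BA_\Theta(\bff,\bg)=\{\bgamma:\cfg(\Theta,\bgamma)>0\},\qquad
\cfg(\Theta)=\sup_{\bgamma}\cfg(\Theta,\bgamma),\qquad \cfg=\inf_\Theta\cfg(\Theta).
\]
The quantities $\tcfg$ are defined in the same way, using the lower limit as $\deg_\bff\bN\to\infty$. For $R=\Fq[t]$ and $n=1$ we recover the definitions of \cite{BNP}. For $d=n=1$ the weights are forced, and we write $c$ and $\tilde c$.

\subsection{Previous Works in Inhomogeneous Approximation in Function Fields}
The subject goes back to Mahler \cite{Ma}. The closest work to ours is that of Bank, Nesharim and Pedersen.

\begin{thm}[\cite{BNP}]\label{thm:BNP}
Let $R=\Fq[t]$ and $n=1$. Then $\cfg\geq q^{-2}$, and $c=\tilde c=q^{-2}$ for $d=1$. If $\inf_{h\geq1}\min_sg^s(h)/h>0$, then $\dim BA_\Theta(\bff,\bg)=d$ for every $\Theta$.
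\end{thm}

For $d=1$ they also show that $\{\gamma:c(\theta,\gamma)\geq q^{-1-\ell}\}$ has dimension at least $1-\frac1\ell\log_q\frac q{q-1}$. Bugeaud and Zhang extended the dimension statement to unweighted matrices.

\begin{thm}[\cite{BZ}]\label{thm:BZ}
Let $R=\Fq[t]$. There is a continuous function $\phi$ with $\phi(0)=0$ such that, for $0<\eps\leq q^{-6-n/d}$, the set of $\bgamma$ with $\liminf|\bN|^{n/d}\fr{\Theta\bN-\bgamma}\geq\eps$ has dimension at least $d-\phi(\eps)$.
\end{thm}

A sharp form of Minkowski's inhomogeneous theorem over $\Fq[t]$ is proved in \cite{BSZ}. Kim, Lim and Paulin \cite{KLP} work over arbitrary global function fields. They show that the $\eps$-badly approximable targets have full dimension for some $\eps>0$ exactly when $\Theta$ is singular on average, and they bound the dimension from above otherwise. We know of no earlier determination of Cassels' constant in positive genus, or for systems in several variables.

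\subsection{Main Results}
Our first result removes the hypothesis on the weight from Theorem~\ref{thm:BNP}.

\begin{thm}\label{thm:full}
For all $K$, $\infty$, $\bff$, $\bg$ and $\Theta$, one has $\dim BA_\Theta(\bff,\bg)=d$.
\end{thm}

The second result solves Cassels' problem. For $h\in\NN$ and $\kappa\in\ZZ$ put
\[
u_h=\sum_{j=1}^n\nu\big(f^j(h)\big),\qquad w_h(\kappa)=\sum_{s=1}^d\iota\big(\kappa-g^s(h)\big).
\]

\begin{thm}\label{thm:const}
Let $K$, $\infty$, $\bff$ and $\bg$ be arbitrary.
\begin{enumerate}
\item $\cfg=Q^\kappa$, where $\kappa$ is the least integer for which some $h\in\NN$ satisfies
\begin{equation}\label{eq:criterion}
u_h\geq w_h(\kappa)\quad\text{and}\quad u_h>w_0(\kappa).
\end{equation}
\item $\tcfg=Q^{\tilde\kappa}$, where $\tilde\kappa$ is the least integer for which $u_h\geq w_h(\tilde\kappa)$ for infinitely many $h$. Moreover, $\tcfg(\Theta)=Q^{\tilde\kappa}$ for almost every $\Theta$. If all coordinates of $\bff$ and $\bg$ are unbounded, then
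\[
\tilde\kappa=\left\lceil\frac{(d+n)(\gen-1)}{d\delta}\right\rceil.
\]
\end{enumerate}
\end{thm}

In the case originally considered by Cassels, this reads as follows.

\begin{cor}\label{cor:one}
Let $d=n=1$. Then $\tilde c=Q^{\lceil(2\gen-2)/\delta\rceil}$. Suppose that $\delta=1$. Let $0=\alpha_1<\alpha_2<\cdots$ be the degrees of the nonzero elements of $R$, and let $\beta_1>\beta_2>\cdots$ be all the other integers. Then
\[
\log_qc=\min\Big\{\beta_1,\ \min_{j\geq2}(\alpha_j+\beta_{j+1})\Big\}.
\]
\end{cor}

For example, $c=\tilde c=1$ in genus one. If $\gen\geq2$, then $c=q^{\gen}$ when the gaps are $1,\dots,\gen$, and $c=q^{2\gen-3}$ at a hyperelliptic Weierstrass point. So $c$ and $\tilde c=q^{2\gen-2}$ can differ, and $c$ is not determined by the genus.

\begin{cor}\label{cor:poly}
\begin{enumerate}
\item If $R=\Fq[t]$, then $\cfg=\tcfg=q^{-1-\lfloor n/d\rfloor}$ for all $\bff,\bg$.
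\item For any $K$ and $\infty$, with $e=\gcd(d,n)$,
\[
\inf_\Theta\sup_{\bgamma}\liminf_{|\bN|\to\infty}|\bN|^n\fr{\Theta\bN-\bgamma}^d=Q^{\,e\lceil(d+n)(\gen-1)/(e\delta)\rceil}.
\]
\end{enumerate}
\end{cor}

By the second part, the set in Theorem~\ref{thm:BZ} is nonempty for every $\Theta$ if and only if $\eps\leq q^{-1-n/d}$.

\begin{remark}
Theorem 1.11 of the arXiv version of \cite{BNP} asserts that the constant is $q^{-2}$ for $n=1$ and every $d$. With the definition given there, the correct value for $d\geq2$ is $q^{-1}$. The reason is that reaching $q^{-2}$ with a polynomial of degree $h$ imposes $h+d$ linear conditions on $h+1$ coefficients.
\end{remark}

Our last result makes Theorem~\ref{thm:full} quantitative. For $\ell\geq1$, let $\lambda_\ell\in[q-1,q)$ be the positive root of
\[
(q-1)\big(\lambda^{-1}+\dots+\lambda^{-\ell}\big)=1.
\]
Call $\bff$ \emph{regular} if there is a $C$ with $f^j(h+C)>f^j(h)$ for all $j$ and $h$. This is automatic for $n=1$.

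\begin{thm}\label{thm:sharp}
Let $\bff$ be regular and $\bg$ arbitrary. If $w_h(\kappa)-u_h\geq\ell\geq1$ for all $h$, then every $\Theta$ satisfies
\[
\dim\{\bgamma:\cfg(\Theta,\bgamma)>Q^\kappa\}\geq d\log_q\lambda_\ell .
\]
In particular, if $R=\Fq[t]$ and $k$ is an integer with $dk>n$, then
\[
\dim\{\bgamma:\cfg(\Theta,\bgamma)\geq q^{-k}\}\geq d\log_q\lambda_{dk-n}.
\]
If $g^s(h)=h/d+O(1)$ for all $s$, the last bound is an equality for some $\Theta$.
\end{thm}

Since $q-\lambda_\ell=(q-1)\lambda_\ell^{-\ell}$, the codimension is $O(q^{-\ell})$, in place of the bound $O(1/\ell)$ of \cite{BNP}. Regularity cannot be dropped (Remark~\ref{rem:regular}). We claim optimality in Theorem~\ref{thm:sharp} only in the case stated, and we prove nothing about the real constant.

\begin{remark}
The translation into linear systems, and the use of their left kernels, come from \cite{BNP}. Several classical ideas are added here. Lemma~\ref{lem:basis} is the Bruhat decomposition for two flags, and Lemma~\ref{lem:add} is the dimension count familiar from Clifford's theorem. The upper bounds use averaging of Minkowski--Hlawka type. The selection in Section~\ref{sec:full} resembles the extraction of lacunary sequences of best approximations in \cite{C,BZ}. Section~\ref{sec:sharp} uses Parry's measure \cite{P} and an analogue of the three distance theorem.
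\end{remark}

\section{Measure and Dimension}

\subsection{Riemann--Roch spaces and duality}
Vector spaces are over $\Fq$, and a \emph{line} is a one dimensional subspace. We have $L(0)=\Fq$ and $L(a)=0$ for $a<0$. Each of $\nu,\iota$ changes by at most $\delta$ when its argument changes by one. The Riemann--Roch theorem \cite[Chapters 5 and 6]{Ro} gives
\begin{equation}\label{eq:RR}
\nu(b)-\iota(b)=\delta b+1-\gen,\qquad \iota(b)\leq\max(0,\,2\gen-1-\delta b).
\end{equation}

Let $\TT=K_\infty/R$, a compact group. Let $\Omega$ be the space of continuous linear maps $\TT\to\Fq$, with the $R$-module structure $(N\omega)(x)=\omega(Nx)$. For $\omega\neq0$, let $\deg\omega$ be the least $e$ such that $\omega$ vanishes on $B(-e)$. Then $\deg(N\omega)=\deg N+\deg\omega$. The annihilator of $B(b)$ is
\[
\Omega(b)=\{\omega:\deg\omega\leq-b\},\qquad\dim\Omega(b)=\iota(b),
\]
and $\fr{x}\leq Q^b$ if and only if $x$ is annihilated by $\Omega(b)$. For $\bom\in\Omega^d$ put $\bom(\bgamma)=\sum_s\omega^s(\gamma^s)$. This identifies $\TT^d$ with the space of all linear functionals on $\Omega^d$.

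\begin{lemma}\label{lem:add}
If $a,k\geq0$ and $\iota(b)>0$, then
\[
\nu(a+k)\geq\nu(a)+\nu(k)-1,\qquad\iota(b-k)\geq\iota(b)+\nu(k)-1.
\]
\end{lemma}
\begin{proof}
Take $\omega\in\Omega(b)$ of maximal degree. Both $L(k)\omega$ and $\Omega(b)$ lie in $\Omega(b-k)$, and their intersection is $\Fq\omega$. The first inequality follows in the same way from an element of $L(a)$ of maximal degree.
\end{proof}

\subsection{A metric and a measure on $\TT^d$}
All our sets of targets are $R^d$-periodic, so we regard them as subsets of $\TT^d$, with the maximum metric and the Haar probability measure. The restriction of a Haar random $\bgamma$ to a finite dimensional subspace of $\Omega^d$ is uniformly distributed. For $k\geq1$ put
\[
D_k=\Omega(-k)^d,\qquad\dim D_k=d(\delta k+\gen-1).
\]
A closed ball of radius $Q^{-k}$ is obtained by prescribing $\bgamma|_{D_k}$. The mass distribution principle \cite[Chapter 4]{F} therefore takes the following form.

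\begin{lemma}\label{lem:mass}
Suppose that $E\subseteq\TT^d$ carries a nonzero finite Borel measure, which for all large $k$ gives every ball of radius $Q^{-k}$ mass at most $\eta^{-\dim D_k}$. Then $\dim E\geq d\log_q\eta$.
\end{lemma}

\section{The Linear System}

\subsection{The Corresponding Matrix}
A \emph{staircase} consists of a nondecreasing sequence $\mathbf a(h)\in\NN^n$ and a nonincreasing sequence $\mathbf b(h)\in\ZZ^d$, each with at least one unbounded coordinate. Put
\[
U_h=\prod_jL(a^j(h)),\qquad W_h=\prod_s\Omega(b^s(h)),\qquad u_h=\dim U_h,\qquad w_h=\dim W_h.
\]
We say that $\bN$ \emph{solves level $h$} if $\bN\in U_h$ and $\fr{(\Theta\bN-\bgamma)^s}\leq Q^{b^s(h)}$ for all $s$. This is the linear system
\[
\Delta_h\bN=\bgamma|_{W_h},\qquad\text{where}\quad\Delta_h:U_h\to W_h^*,\quad(\Delta_h\bN)(\bom)=\bom(\Theta\bN).
\]
The main example is
\begin{equation}\label{eq:stair}
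a^j(h)=f^j(h),\qquad b^s(h)=\kappa-g^s(h),
\end{equation}
for which $w_h=w_h(\kappa)$. Here $\cfg(\Theta,\bgamma)\leq Q^\kappa$ if and only if some $\bN\neq0$ solves some level, and $\tcfg(\Theta,\bgamma)\leq Q^\kappa$ if and only if infinitely many $\bN$ do. Note that all finite nonzero values of these constants are powers of $Q$.

Put $F_{-1}=\Omega^d$, and for $h\geq0$ put
\[
F_h=\{\bom\in\Omega^d:\bom(\Theta U_h)=0\},\qquad Z_h=W_h\cap F_h.
\]
Then $\dim Z_h\geq w_h-u_h$, and $\Delta_h$ is onto if and only if $Z_h=0$. Level $h$ has no solution if and only if $\bgamma|_{Z_h}\neq0$.

\subsection{Indices Construction}
The spaces $W_h$ increase and the spaces $F_h$ decrease. Let $M=\bigcup_hW_h$.

\begin{lemma}\label{lem:basis}
There is a basis $(\bom_i)$ of $M$ such that every $W_h\cap F_{h'}$, with $h'\geq-1$, is spanned by the basis elements that it contains.
\end{lemma}
\begin{proof}
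Put $W_{-1}=0$, and suppose that the basis of $W_{h-1}$ has been chosen. The spaces $W_h\cap F_{h'}$ form a finite chain. Choose a basis of $W_h/W_{h-1}$ adapted to the images of this chain. Lift each basis element to the smallest member of the chain whose image contains it. Any element of $W_h\cap F_{h'}$ is then a combination of new basis elements lying in $F_{h'}$ and an element of $W_{h-1}\cap F_{h'}$.
\end{proof}

Define the indices $\tau_i=\min\{h:\bom_i\in W_h\}$ and $\sigma_i=\sup\{h\geq-1:\bom_i\in F_h\}$. Call $i$ \emph{active at $h$} if $\tau_i\leq h\leq\sigma_i$. The $\bom_i$ with $i$ active at $h$ form a basis of $Z_h$. The values $x_i=\bom_i(\bgamma)$ can be prescribed freely, and
\begin{equation}\label{eq:active}
\text{level $h$ has no solution}\iff x_i\neq0\text{ for some $i$ active at $h$}.
\end{equation}

\subsection{Main Proposition}

\begin{prop}\label{prop:main}
Fix a staircase.
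\begin{enumerate}
\item If each $h$ satisfies $u_h<w_h$ or $u_h\leq w_0$, then for every $\Theta$ there is a $\bgamma$ such that no $\bN\neq0$ solves any level.
\item If $u_h<w_h$ for all large $h$, then for every $\Theta$ there is a $\bgamma$ such that only finitely many $\bN$ solve some level.
\item If $u_h\geq w_h$ for infinitely many $h$, then for almost every $\Theta$ and every $\bgamma$, infinitely many $\bN$ solve some level.
\end{enumerate}
\end{prop}

\begin{proof}
If $x_i=1$ for all $i$, then by \eqref{eq:active} no level with $Z_h\neq0$ has a solution. This proves (2), and also (1) unless $Z_{h_0}=0$ for some $h_0$.

Under the hypothesis of (1), a level with $Z_h=0$ has $w_h\leq u_h\leq w_0$. So $W_h=W_0$ and $\Delta_h$ is bijective. If there is such a level $h_0$, put $x_i=0$ for $\tau_i=0$, and $x_i=1$ otherwise. A level with $Z_h=0$ then has only the zero solution. A level with $Z_h\neq0$ has $h>h_0$, since for $h\leq h_0$ we have $W_h=W_0$ and $\Delta_h$ injective, so that again the only solution is zero. More precisely, the levels $h\leq h_0$ are settled by this injectivity. For $h>h_0$ we have $Z_h\cap W_0\subseteq Z_{h_0}=0$, so every active index has $x_i=1$. This proves (1).

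For (3), fix $x\in R$ with $e=\deg x>0$, and put $\eta=q^{-(d+n)\delta e}$. Let $\Theta$ be uniformly distributed in a ball $\mathcal B\subseteq\TT^{d\times n}$ of radius $Q^{-k}$, where $k\geq1$.

\medskip\noindent\textit{Claim 1: Let $U=\prod L(a^j)$ and $W=\prod\Omega(b^s)$ have dimensions $u\geq w$. As $w\to\infty$, the map $U\to W^*$ is onto with probability at least $\eta-o(1)$.}

Let $\bom\notin D_k$. For every $\bN\neq0$, the affine function $\Theta\mapsto\bom(\Theta\bN)$ is nonconstant on $\mathcal B$. Hence $\bom$ annihilates $\Theta U$ with probability $q^{-u}$. For each of the finitely many nonzero $\bom\in D_k$, this probability is $O_{\mathcal B}(q^{-u})$, by the same argument applied to the whole of $\TT^{d\times n}$.

Let $Z$ be the annihilator of $\Theta U$ in $W$. Let $Z^-$ be the annihilator of $\Theta\prod L(a^j+e)$ in $\prod\Omega(b^s+e)$. The numbers $T$ and $T^-$ of lines in these two spaces satisfy
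\[
\EE T=\frac{q^{w-u}}{q-1}+o(1),\qquad \EE T^-\geq\eta\,\frac{q^{w-u}}{q-1}-o(1).
\]
The space $Z$ contains both $Z^-$ and $xZ^-$. If $Z^-\neq0$, comparing degrees shows that $xZ^-\not\subseteq Z^-$, and so $T\geq1+qT^-$. Thus $\mathbf 1_{Z\neq0}\leq T-qT^-$ in all cases, and $\Pr(Z\neq0)\leq1-q\eta+o(1)$.

\medskip\noindent\textit{Claim 2: As $h\to\infty$ through levels with $u_h\geq w_h$, the map $\Delta_h$ is not injective with probability at least $\eta/Q-o(1)$.}

Choose $j$ and $s$ with $a^j=a^j(h)\to\infty$ and $b^s=b^s(h)\to-\infty$. Form $U'\subset U_h$ by lowering $a^j$ by one, and $W'\subset W_h$ by raising $b^s$ by one. For large $h$ both dimensions drop by $\delta$, so Claim 1 applies to $U'\to W'^*$. Suppose this map is onto. Then there is $\bN\in U_h\setminus U'$ such that $\Theta\bN$ is annihilated by $W'$.

Now add $y\in B(b^s+1-a^j)$ to the $(s,j)$ entry of $\Theta$. For large $h$ this preserves $\mathcal B$, and it does not change the map $U_h\to W'^*$. Since $\deg N^j=a^j$, the product $yN^j$ is uniformly distributed in $B(b^s+1)$. Hence $\Delta_h\bN=0$ for a proportion at least $1/Q$ of the $y$. This proves the claim.

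\medskip
The constant $\eta$ does not depend on $\mathcal B$. By Fatou's lemma and the Lebesgue density theorem, for almost every $\Theta$ the map $\Delta_h$ is onto for infinitely many $h$, and is not injective for infinitely many $h$. For almost every $\Theta$, moreover, no coordinate of $\Theta\bN$ with $\bN\neq0$ lies in $R$. So each $\bN\neq0$ belongs to only finitely many of the kernels $\ker\Delta_h$.

Fix such a $\Theta$ and any $\bgamma$. Infinitely many levels have a solution. If there were only finitely many solutions in all, some $\bN_1$ would solve infinitely many levels, and therefore all large levels. But then all of $\bN_1+\ker\Delta_h$ solves level $h$ for large $h$, which gives infinitely many solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}(2), and of the lower bound in (1)]
By \eqref{eq:RR}, $u_h=\delta h+O(1)$ and $w_h(\kappa)\geq\delta h+d(\gen-1-\delta\kappa)$. For large $\kappa$ we also have $w_h(\kappa)\leq\max(0,\delta h+2\gen-1-\delta\kappa)$. So both least integers exist. Now apply Proposition~\ref{prop:main} to \eqref{eq:stair}. Part (1) at $\kappa-1$ gives $\cfg\geq Q^\kappa$. Part (2) at $\tilde\kappa-1$ and part (3) at $\tilde\kappa$ give the assertions on $\tcfg$. If all coordinates of the weights are unbounded, then for each $\kappa$ and all large $h$,
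\[
u_h-w_h(\kappa)=d\delta\kappa-(d+n)(\gen-1).\qedhere
\]
\end{proof}

\section{The One Dimensional Case}\label{sec:one}
To complete Theorem~\ref{thm:const}, we must show that \eqref{eq:criterion} implies $\cfg\leq Q^\kappa$. We first make a reduction that is valid for all $d$ and $n$.

\subsection{Reduction to Square Systems}\label{sec:square}
Suppose that $u_h>w_h$. For Haar random $\Theta$, the expected number of lines in $Z_h$ is less than $q^{w_h-u_h}<1$. So for some $\Theta$ the map $\Delta_h$ is onto and has a nonzero kernel, and every $\bgamma$ has a nonzero solution. Put $p=\iota(\kappa)$, so that $w_0=dp$. If $p=0$, this argument applies at level $0$. We may therefore assume that
\begin{equation}\label{eq:square}
w:=w_h=u_h>dp,\qquad p\geq1.
\end{equation}
It is enough to find $\Theta$ such that
\begin{equation}\label{eq:goal}
\Delta_h\text{ is injective, and one column of $\Theta$ has all its entries in }B(\kappa).
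\end{equation}
Indeed, level $h$ then has a solution for every $\bgamma$. If this solution is zero, then $\bgamma$ vanishes on $W_h\supseteq W_0$, and the unit vector of the distinguished column solves level $0$.

Let $k_0\geq0$ be the largest integer with $\iota(\kappa+k_0)>0$, and put $S=L(k_0)$ and $r=\nu(k_0)$. Lemma~\ref{lem:add} gives, for $e\geq0$,
\begin{equation}\label{eq:ineq}
\iota(\kappa-e)\geq p+\nu(e)-1,\qquad\iota(\kappa-e)\geq\nu(k_0+e),\qquad r\leq p.
\end{equation}
Fix a basis of $R$, starting with $1$, in which every $L(a)$ is spanned by an initial segment. The \emph{index} of $N\neq0$, or of its line, is the position of the last basis element in its expansion. There are $q^{j-1}$ lines of index $j$, and they satisfy $\nu(\deg N)\geq j$. By Lemma~\ref{lem:add},
\begin{equation}\label{eq:index}
\iota(\kappa+\deg N)\leq p+1-j\ \text{ if }N\in S,\qquad\iota(\kappa+\deg N)=0\ \text{ if }N\notin S.
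\end{equation}
If $\theta$ is uniform in $B(\kappa)$, then $N\theta$ is uniform in $B(\kappa+\deg N)$. Hence, for $e\geq0$,
\begin{equation}\label{eq:prob}
\Pr\big(\fr{N\theta}\leq Q^{\kappa-e}\big)=q^{-\iota(\kappa-e)+\iota(\kappa+\deg N)}.
\end{equation}

\begin{lemma}\label{lem:last}
Let $e\geq0$ satisfy $\iota(\kappa-e)>p$. Let $X\subset R$ be a subspace of dimension $\iota(\kappa-e)$ with $\dim(X\cap S)\leq1$. Then some $\theta\in B(\kappa)$ satisfies $\fr{N\theta}>Q^{\kappa-e}$ for all nonzero $N\in X$.
\end{lemma}
\begin{proof}
For each line of $X$, the $\theta$ that violate the inequality form a closed subgroup $H$ of $B(\kappa)$. By \eqref{eq:prob}, $\Pr(H)=q^{-\dim X}$ if the line is not in $S$. These probabilities add up to less than $1$, which settles the case $X\cap S=0$. Otherwise, the one line in $S$ gives a proper subgroup $H_0$. For subgroups one has $\Pr(H\cap H_0)\geq\Pr(H)\Pr(H_0)$. So the sets $H\setminus H_0$ have total measure less than $1-\Pr(H_0)$, and they do not cover the complement of $H_0$.
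\end{proof}

\subsection{The One Dimensional Case -- Results}
\begin{proof}[Proof of Theorem~\ref{thm:const}(1) for $d=n=1$]
By \eqref{eq:square}, \eqref{eq:ineq} and Lemma~\ref{lem:add},
\[
\nu(h)=\iota(\kappa-h)\geq\nu(k_0+h)\geq\nu(h)+r-1.
\]
So $r=1$, and Lemma~\ref{lem:last} with $X=L(h)$ and $e=h$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The value of $\tilde c$ is given by Theorem~\ref{thm:const}(2). Let $\delta=1$. By \eqref{eq:RR}, $\iota(b)=\#\{j:\beta_j>b\}$. Among the $h$ with $\nu(h)=j$, it suffices to test \eqref{eq:criterion} at $h=\alpha_j$. For $j=1$ it says that $\iota(\kappa)=0$, that is, $\kappa\geq\beta_1$. For $j\geq2$ its first half says that $\kappa\geq\alpha_j+\beta_{j+1}$. The first half then implies $\iota(\kappa)\leq1$ by Lemma~\ref{lem:add}, and hence implies the second.
\end{proof}

\section{The General Case}

\subsection{The Constant}
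\begin{proof}[Proof of Theorem~\ref{thm:const}(1)]
We keep the notation of Section~\ref{sec:square}, and we must achieve \eqref{eq:goal} when $(d,n)\neq(1,1)$.

\medskip\noindent\textit{Case 1: $n\geq2$.}
Relabel the columns so that $v=\nu(f^1(h))$ is the smallest of the numbers $\nu(f^j(h))$. Then $w\geq2v$. If $d=1$, then \eqref{eq:ineq} and Lemma~\ref{lem:add} give
\[
w-p\geq\nu(h)-1\geq\sum_j\big(\nu(f^j(h))-1\big)\geq2v-2.
\]
Together with $w>p$, this yields $w-p\geq v$. So for every $d$ and $1\leq j\leq v$,
\[
\min\big(w,\ w-dp+d(j-1)\big)\geq2j-1.
\]
Choose the first column uniformly in $B(\kappa)^d$. By \eqref{eq:index} and \eqref{eq:prob}, a vector $(N,0,\dots,0)\in U_h$ with $N$ of index $j$ lies in $\ker\Delta_h$ with probability at most $q^{-(2j-1)}$. Since $\sum_{j=1}^vq^{j-1}q^{-(2j-1)}<1$, we can fix the first column so that no such vector lies in the kernel.

Now choose the other columns at random, using Haar measure. Each remaining line of $U_h$ lies in the kernel with probability $q^{-w}$, and there are fewer than $q^w$ such lines. This gives \eqref{eq:goal}.

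\medskip\noindent\textit{Case 2: $n=1$ and $d\geq2$.}
Put $m_s=\iota(\kappa-g^s(h))\geq p$, so that $\sum_sm_s=w=\nu(h)$. Relabel the rows so that $m_d>p$. Choose $\theta^1,\dots,\theta^{d-1}$ independently and uniformly in $B(\kappa)$, and let
\[
X=\{N\in L(h):\fr{N\theta^s}\leq Q^{\kappa-g^s(h)}\text{ for all }s<d\}.
\]
Always $\dim X\geq m_d$. By Lemma~\ref{lem:last}, it suffices to show that with positive probability $\dim X=m_d$ and $\dim(X\cap S)\leq1$.

Let $E$ be the expected number of lines in $X\cap S$ other than $\Fq\cdot1$. Put $\beta=\sum_{s<d}(m_s-p)\geq0$. By \eqref{eq:index} and \eqref{eq:prob},
\[
E\leq\sum_{j=2}^rq^{-\beta-(d-2)(j-1)}.
\]
We claim that $E\leq1/(q-1)$. This is clear for $d\geq3$. For $d=2$ we have $\nu(h)>m_2\geq\nu(k_0+g^2(h))$ by \eqref{eq:ineq}, so $g^1(h)>k_0$. Using \eqref{eq:ineq} again, we get $\beta\geq r-1$, and so $E\leq(r-1)q^{-(r-1)}\leq1/q$.

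A plane contains $q+1$ lines. Hence
\[
\Pr\big(\dim(X\cap S)\geq2\big)\leq E/q\leq\tfrac12.
\]
Counting separately the constants, the other elements of $S$, and the elements outside $S$, we find that $\EE|X|\leq q+(q-1)E+q^{m_d}$. Apply Markov's inequality to $|X|-q^{m_d}\geq0$, and use $m_d\geq p+1\geq r+1$. This gives
\[
\Pr(\dim X>m_d)\leq\frac{q+(q-1)E}{(q-1)q^{r+1}}.
\]
If $r=1$, then $E=0$ and the two probabilities add up to at most $\frac12$. If $r\geq2$, they add up to at most $\frac12+\frac38<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
For $R=\Fq[t]$ and $\kappa\leq-1$, we have $u_h=h+n$ and $w_h(\kappa)=h-d(\kappa+1)$. So (1) follows from Theorem~\ref{thm:const}.

In (2), the nonzero values of the product lie in $Q^{e\ZZ}$. For $\kappa\in e\ZZ$, take the staircase $a^j(h)=h$, $b^s(h)=\lfloor(\kappa-nh)/d\rfloor$. A vector $\bN\neq0$ solves some level exactly when the product is at most $Q^\kappa$. For large $h$ we have
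\[
u_h-w_h\leq\delta\kappa-(d+n)(\gen-1),
\]
with equality for infinitely many $h$. Now apply parts (2) and (3) of Proposition~\ref{prop:main}.
\end{proof}

\subsection{Full Dimension}\label{sec:full}
\begin{proof}[Proof of Theorem~\ref{thm:full}]
Write $W_h(\kappa)=\prod_s\Omega(\kappa-g^s(h))$. Fix $e$ with $r=\nu(e)\geq2$. By \eqref{eq:RR}, we can choose $\kappa$ so that $\dim W_h(\kappa)>\sum_j\nu(f^j(h)+e)$ for all $h$. For each $h$, choose a nonzero $\bxi_h\in W_h(\kappa)$ that annihilates $\Theta\prod_jL(f^j(h)+e)$.

Fix $H\in\NN$, and select indices backwards, starting from $h_1=H$. Given $h_i$, let $h_{i+1}$ be the largest $h<h_i$ with $\bxi_{h_i}\notin W_h(\kappa-e)$. If there is none, put $h_{i+1}=-1$ and stop. Let $X_i=L(e)\bxi_{h_i}$, a space of dimension $r$. Then
\begin{equation}\label{eq:blocks}
X_i\subseteq W_h(\kappa-2e)\cap F_h\qquad(h_{i+1}<h\leq h_i).
\end{equation}
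The space $W_{h_{i+1}}(\kappa-e)$ contains every $X_{i'}$ with $i'>i$. It meets $X_i$ only in $0$, because multiplication by a nonzero element of $R$ does not lower degrees. Hence the sum of the $X_i$ is direct.

Let $\mu_H$ be Haar measure conditioned on $\bgamma|_{X_i}\neq0$ for all $i$. These events are independent, and each has probability $1-q^{-r}$. Given $k$, call $i$ \emph{bad} if $X_i$ meets $D_k+X_1+\dots+X_{i-1}$ nontrivially. Since the sum of all the $X_i$ is direct, there are at most $\dim D_k$ bad indices. The sum of $D_k$ and the remaining $X_i$ is direct. Dropping the conditions with bad indices, we see that every ball $B$ of radius $Q^{-k}$ satisfies
\[
\mu_H(B)\leq\big(q(1-q^{-r})\big)^{-\dim D_k}.
\]

Let $\mu$ be a weak-$*$ limit point of $\mu_H$ as $H\to\infty$. Balls are open and closed, so $\mu$ satisfies the same bound. The set of $\bgamma$ for which a given level has no solution is also open and closed. By \eqref{eq:blocks}, $\mu$ is therefore carried by the set where $\cfg(\Theta,\bgamma)>Q^{\kappa-2e}$. Lemma~\ref{lem:mass} gives
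\[
\dim BA_\Theta(\bff,\bg)\geq d\big(1+\log_q(1-q^{-r})\big),
\]
and $r$ can be taken arbitrarily large.
\end{proof}

\subsection{The Optimal Dimension Bound}\label{sec:sharp}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Use the staircase \eqref{eq:stair}, and write $\lambda=\lambda_\ell$. We may assume that $\lambda>1$. At least $\ell$ indices are active at each $h$. By \eqref{eq:active}, it suffices to bound from below the dimension of
\[
\Gamma=\{\bgamma:\text{for every $h$, some $i$ active at $h$ has }x_i\neq0\}.
\]
If $\sigma_i=\infty$ for some $i$, then $\Gamma$ contains the ball-like open set on which $x_{i'}=1$ for all $i'$ with $\tau_{i'}\leq\tau_i$, and so it has dimension $d$. Assume from now on that all $\sigma_i$ are finite.

The $\bom_i$ with $\sigma_i=h$ are independent in $F_h/F_{h+1}$. So there are at most $\delta$ of them for $h\geq0$, and at most $n$ for $h=-1$. Number the basis by $i=1,2,\dots$ so that $\sigma_i$ is nondecreasing. The \emph{pivot} of a nonzero $\bom\in M$ is the least $i$ occurring in its expansion. If the pivot is $i$, then $\bom\in F_h$ exactly when $h\leq\sigma_i$. Let $P_k$ be the set of pivots of elements of $D_k\cap M$. Then $|P_k|=\dim(D_k\cap M)\geq k-1$, because some coordinate of $\bg$ is unbounded.

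\medskip\noindent\textit{Claim 1: There is a $C'$ such that, for all but $O(1)$ elements $i\in P_k$, the set $P_k$ meets $[i-C',i)$. The bounds do not depend on $k$.}

Fix $y\in R$ with $e=\deg y>0$. We have $L(a)\cap yL(a)\subseteq yL(a-e)$, so \eqref{eq:RR} gives $L(a)+yL(a)=L(a+e)$ for large $a$. Since $\bff$ is regular, for large $h$ we get
\[
yU_{h-Ce}\subseteq U_h,\qquad U_{h+1}\subseteq U_h+yU_h.
\]
The space $D_k\cap M$ has the form $\prod_s\Omega(b^s)$. Its subspace $D'=\prod_s\Omega(b^s+e)$ has bounded codimension and satisfies $yD'\subseteq D_k\cap M$. So all but $O(1)$ elements $i\in P_k$ are pivots of some $\bom\in D'$ and have $h=\sigma_i$ large. The two inclusions give $y\bom\in F_{h-Ce}\setminus F_h$. Hence the pivot of $y\bom$ lies in $[i-C',i)$, with $C'=\delta(Ce+1)$.

\medskip\noindent\textit{Construction of a measure.}
Put $v_0=0$, and for $1\leq\rho\leq\ell$ put
\[
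v_\rho=(q-1)\sum_{j=1}^\rho\lambda^{-j},\qquad z_\rho=\frac{v_{\rho-1}}{\lambda v_\rho},\qquad\pi_\rho=\frac{\lambda^\rho v_\rho}{\sum_{j=1}^\ell\lambda^jv_j}.
\]
Then $v_\ell=1$, $z_1=0$ and $\lambda v_\rho=v_{\rho-1}+q-1$. With $\pi_0=0$, we also have $\pi_\rho z_\rho=\pi_{\rho-1}$.

Cut the indices into consecutive blocks of a large length $m$. The values $x_i$ in different blocks are chosen independently. In each block, \emph{mark} one index with the smallest $\tau_i$ and give it the value $1$. Visit the unmarked indices in decreasing order. Once $\ell$ of them have been visited, maintain a \emph{list} of the $\ell$ visited indices with the smallest $\tau_i$, breaking ties by the index. Rank the list from $1$ (largest $\tau_i$) to $\ell$ (smallest $\tau_i$). The lists and ranks are not random. The \emph{state} $\rho$ is the highest rank in the list that carries a nonzero value.

Choose the first $\ell$ values so that the state has law $\pi$. Call the indices visited after these \emph{ordinary}. In state $\rho$, give the next ordinary index the value $0$ with probability $z_\rho$, and each nonzero value with probability $1/(\lambda v_\rho)$. Finally, extend $\bgamma|_M$ to $\Omega^d$ uniformly at random. Let $\mu$ be the law of $\bgamma$.

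\medskip\noindent\textit{Claim 2: The state is always defined, and it always has law $\pi$.}

If the new index does not enter the list, the state does not change. Otherwise the new index takes some rank $j$, the index of rank $1$ leaves, and the old ranks $2,\dots,j$ drop by one. A state $\rho>j$ does not change. A state $\rho\leq j$ becomes $\rho-1$ with probability $z_\rho$, and becomes $j$ otherwise. Since $z_1=0$, the list keeps a nonzero value. A state $\rho<j$ receives the mass $\pi_{\rho+1}z_{\rho+1}=\pi_\rho$. The state $j$ receives the mass $\sum_{\rho\leq j}(\pi_\rho-\pi_{\rho-1})=\pi_j$. So $\pi$ is preserved, whatever the value of $j$.

\medskip\noindent\textit{Claim 3: $\mu(\Gamma)=1$.}

Given $h$, let $i$ be the least index with $\sigma_i\geq h$. The indices active at $h$ are the $i'\geq i$ with $\tau_{i'}\leq h$. If one of them lies in a later block than $i$, then the marked index of that block is active too. If any marked index is active, we are done. Otherwise all the active indices, at least $\ell$ in number, are unmarked and lie in the block of $i$. At the moment when exactly the unmarked indices $i'\geq i$ of this block have been visited, the list consists of active indices. By Claim 2, one of them carries a nonzero value.

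\medskip\noindent\textit{The mass of a ball.}
Let $p_i$ be the conditional probability of the value taken by $x_i$, given the values at all larger indices. For ordinary $i$, Claim 2 gives
\[
\EE(-\log p_i)=\log\lambda+\sum_{\rho=1}^\ell\pi_\rho\log v_\rho-\sum_{\rho=2}^\ell\pi_\rho z_\rho\log v_{\rho-1}=\log\lambda+\pi_\ell\log v_\ell=\log\lambda.
\]
Fix $0<\eps<1$. By Claim 1, $P_k$ meets at most $C'|P_k|/m+O(1)$ blocks. Each block has only $\ell+1$ indices that are not ordinary. So we can fix $m$ such that, for large $k$, the set $P_k'$ of ordinary indices in $P_k$ has at least $(1-\eps)|P_k|$ elements. Let $G_k$ be the event
\[
\prod_{i\in P_k'}p_i\leq\lambda^{-(1-\eps)|P_k'|}.
\]
For ordinary $i$ the variables $\log p_i$ are bounded, and those in different blocks are independent. By Hoeffding's inequality, $1-\mu(G_k)$ decays exponentially in $k$. Hence $G=\bigcap_{k\geq k_1}G_k$ has positive measure for some $k_1$.

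Let $B$ be a ball of radius $Q^{-k}$. Only finitely many blocks are involved in $D_k\cap M$. Reveal their values in decreasing order of the index. On $B$, each $x_i$ with $i\in P_k$ is determined by the values revealed before it. Therefore the sum of $\prod_{i\notin P_k'}p_i$, over the words on these blocks that have positive probability and are compatible with $B$, is at most $1$. Taking into account the uniform extension from $D_k\cap M$ to $D_k$, and using $\lambda<q$, we obtain
\[
\mu(B\cap G)\leq q^{-(\dim D_k-|P_k|)}\lambda^{-(1-\eps)^2|P_k|}\leq\lambda^{-(1-\eps)^2\dim D_k}
\]
for large $k$. By Lemma~\ref{lem:mass}, $\dim\Gamma\geq(1-\eps)^2d\log_q\lambda$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{thm:sharp}]
Let $R=\Fq[t]$ and $\kappa=-k-1$. Then $u_h=h+n$ and $w_h=u_h+\ell$, where $\ell=dk-n$. This gives the second bound.

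The space $\Omega^d$ has a basis consisting of the functionals that read off the coefficient of $t^{-\alpha}$, $\alpha\geq1$, in one coordinate. Enumerate them as $\varphi_1,\varphi_2,\dots$, and enumerate the monomial vectors of $R^n$ as $\bN_1,\bN_2,\dots$. Do this so that every $W_h$ and every $U_h$ is spanned by an initial segment, and so that each coordinate appears in its natural order.

Consider the infinite matrix $\Delta=(\varphi_i(\Theta\bN_j))$. Its entry in position $(i,i)$ is a coefficient of an entry of $\Theta$, and this coefficient appears nowhere else in the leading $i\times i$ block. So we can choose the coefficients of $\Theta$ successively to make all leading principal minors nonzero. Then $\Delta=\mathsf L\mathsf U$, with $\mathsf L$ lower triangular and $\mathsf U$ upper triangular, both with nonzero diagonal.

Put $(y_i)=\mathsf L^{-1}(\varphi_i(\bgamma))$. Level $h$ has a solution if and only if $y_i=0$ for $u_h<i\leq u_h+\ell$. If $\bgamma\neq0$ in $\TT^d$ and $h$ is large, such a solution is nonzero. So if $\bgamma\neq0$ and $\cfg(\Theta,\bgamma)\geq q^{-k}$, the sequence $(y_i)$ eventually has no $\ell$ consecutive zeros.

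There are $O(\lambda_\ell^i)$ words of length $i$ with no $\ell$ consecutive zeros. Indeed, the numbers $a_i$ of such words that end in a nonzero letter satisfy $a_i=(q-1)(a_{i-1}+\dots+a_{i-\ell})$ for $i>\ell$. Since $g^s(h)=h/d+O(1)$, prescribing $y_1,\dots,y_i$ confines $\bgamma$ to a set of diameter $O(q^{-i/d})$. Hence our set is a countable union of sets of dimension at most $d\log_q\lambda_\ell$.
\end{proof}

\begin{remark}\label{rem:regular}
Theorem~\ref{thm:sharp} fails without regularity. Take $R=\mathbb F_2[t]$, $d=n=k=2$ and $\bff=\bg$. Let the second coordinate $g^2$ increase only at times $H_1<H_2<\cdots$ with $H_{j+1}/H_j\to\infty$. Let $\Theta=\operatorname{diag}(\theta,\theta)$, where $\theta$ is the series constructed in the last proof for $d=n=1$. Write $(y_i^s)$ for the sequence attached to $\gamma^s$.

If $\bgamma\neq0$ and $\cfg(\Theta,\bgamma)\geq q^{-2}$, then for large $h$ one of $y^1_{g^1(h)+2}$ and $y^2_{g^2(h)+2}$ equals $1$. If $(y^2_i)$ has finitely many zeros, then $\gamma^2$ lies in a countable set. Otherwise $y^1_i=1$ for $H_j+2\leq i\leq H_{j+1}-j$, for infinitely many $j$, so that $\gamma^1$ lies in a set of dimension zero. Thus the dimension is at most $1$, whereas $2\log_2\lambda_2=2\log_2\frac{1+\sqrt5}2>1$.
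\end{remark}

\end{document}
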